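\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cskew}{{/\!\!/}}
\newcommand{\ab}{\alpha\cskew\beta}
\newcommand{\qs}{\mathcal{S}}
\newcommand{\hn}{H_n(0)}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sgrp}{\mathfrak{S}}
\DeclareMathOperator{\SRCT}{SRCT}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Indecomposable and standard $0$-Hecke modules]{Indecomposable and standard $0$-Hecke modules for quasisymmetric Schur functions}
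\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tewari and van Willigenburg realized the quasisymmetric Schur functions as characteristics of $0$-Hecke modules that satisfy a restriction rule, but are indecomposable only for simple compositions. We remove this hypothesis by enlarging their action on the same tableaux. The new modules have theirs as associated graded modules, satisfy a restriction rule, and are indecomposable for every composition and for a large class of skew shapes.

We then characterize each quasisymmetric Schur function by a universal property: it is the characteristic of the largest quotient of an indecomposable projective module whose composition factors are bounded in an explicit partial order. This quotient has only scalar endomorphisms, has no self-extensions, and is determined by its characteristic and its top.

Lastly, we disprove the rank-unimodality conjecture of Tewari and van Willigenburg, using the smallest possible number of columns.
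\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Schur functions owe much of their importance to representation theory, where they record the irreducible characters of the symmetric groups. Their quasisymmetric refinements $\qs_\alpha$ were introduced by Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW}, and skew versions $\qs_{\ab}$ followed in \cite{BLvW}. For quasisymmetric functions the role of the symmetric group is played by the $0$-Hecke algebra $\hn$, whose simple modules correspond to the fundamental quasisymmetric functions \cite{DKLT,Norton}. Every sum of fundamental functions of degree $n$ is therefore the characteristic of a semisimple module. The real question is how closely a module for $\qs_\alpha$ can resemble a Specht module. One would like it to be indecomposable, to restrict well, and to be singled out by a universal property.

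Tewari and van Willigenburg \cite{TvW} constructed modules $\bS_{\ab}$ with characteristic $\qs_{\ab}$ on standard reverse composition tableaux. They proved a restriction rule, and showed that $\bS_\alpha$ is indecomposable exactly when $\alpha$ belongs to a special family, the simple compositions. In general $\bS_\alpha$ is a direct sum over equivalence classes of tableaux, and K\"onig \cite{Konig} proved that these summands are indecomposable. More recently Lee and Oh \cite{LO} found, for every $\alpha$, an indecomposable module with characteristic $\qs_\alpha$, as a twisted quotient of a dual immaculate module. Their construction concerns straight shapes, and we will see that their family does not satisfy a restriction rule. For skew shapes the closest result is that of Kim, Lee and Oh \cite{KLO}, who proved that the $0$-Hecke skew Specht module of a connected skew Young diagram is indecomposable.

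In this paper we obtain indecomposability and the restriction rule together, for all compositions and for many skew shapes. We also find the universal property. It characterizes the modules of Lee and Oh, and it defines $\qs_\alpha$ without reference to tableaux. It is modelled on van der Kallen's description \cite{vdK} of the modules whose characters are Demazure atoms.

After recalling background in Section~\ref{sec:background}, in Section~\ref{sec:action} we enlarge the action of \cite{TvW}. This gives modules $\bG_{\ab}$ that have $\bS_{\ab}$ as associated graded modules and satisfy a restriction rule (Theorem~\ref{the:action}). In Section~\ref{sec:indec} we prove that $\bG_{\ab}$ is indecomposable whenever $\ab$ is \emph{linked} (Theorem~\ref{the:indec}). This covers every straight shape and every connected shape with no cell in the first column, and we show that connectedness alone does not suffice. Section~\ref{sec:standard} establishes the universal property (Theorem~\ref{the:standard}). In Section~\ref{sec:unimodal} we disprove \cite[Conjecture 10.1]{TvW} (Theorem~\ref{the:unimodal}), and Section~\ref{sec:further} lists what remains open.

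\section{Background}\label{sec:background}

\subsection{Compositions and composition tableaux}
For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)\vDash n$, let $\set(\alpha)\subseteq[n-1]$ be its set of proper partial sums, and let $\comp$ be the inverse of $\set$. Let $\widetilde\alpha$ be the partition that rearranges $\alpha$. We write $x_+=\max(x,0)$, and $[P]$ is $1$ or $0$ according as the statement $P$ is true or false.

The diagram of $\alpha$ has $\alpha_i$ left-justified cells in row $i$, counted from the top. When $\alpha$ is fixed, a composition $\gamma$ with at most $\ell$ parts is drawn in the bottom rows, and is padded with initial zeros to a vector $(\gamma_1,\ldots,\gamma_\ell)$. Positive integers, called \emph{letters}, act on the right as follows.
\begin{itemize}
\item The letter $1$ adds a cell to the lowest empty row.
\item A letter $c\geq2$ adds a cell to the topmost row of length $c-1$.
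\end{itemize}
We say that the letter \emph{lands} in that row. If there is no such row, then $\gamma\cdot c$ is undefined. Words act letter by letter from left to right, and we set
$$W(\ab)=\{u\mid \beta\cdot u=\alpha\}.$$
If this set is nonempty, then $\ab$ is a \emph{skew shape}, of size $n=|\alpha|-|\beta|$. It is \emph{straight}, and written $\alpha$, if $\beta$ is empty.

Number the added cells $n,n-1,\ldots,1$ in order. This is a bijection from $W(\ab)$ to the set $\SRCT(\ab)$ of \emph{standard reverse composition tableaux} \cite[Proposition 2.11]{BLvW}, and may be taken as their definition. We identify a tableau with its word, which is the reverse of the growth word of \cite{TvW}. Rows of a tableau decrease from left to right, and its first column increases from top to bottom.

An entry $j$ is a \emph{descent} of $\tau$ if $j+1$ lies weakly to its right. Thus $n-i$ is a descent of $u$ exactly when $u_i\geq u_{i+1}$. Writing $\comp(\tau)$ for the composition of the descent set, and $F_\delta$ for the fundamental quasisymmetric functions,
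$$\qs_{\ab}=\sum_{\tau\in\SRCT(\ab)}F_{\comp(\tau)}.$$
The coefficient of $F_\alpha$ in $\qs_\alpha$ is $1$ \cite[Section 2.1]{TvW}.

\subsection{The $0$-Hecke algebra}
The $\mathbb C$-algebra $\hn$ has generators $\pi_1,\ldots,\pi_{n-1}$, subject to $\pi_i^2=\pi_i$ and the braid relations, and has basis $\{\pi_v\mid v\in\sgrp_n\}$. All modules are finite dimensional. The simple modules $\bF_\delta$, for $\delta\vDash n$, are one-dimensional, and $\pi_i$ acts on $\bF_\delta$ by $[i\notin\set(\delta)]$ \cite{Norton}. The \emph{characteristic} of a module is the sum of $F_\delta$ over its composition factors $\bF_\delta$. Its \emph{top} is its largest semisimple quotient.

Permutations are written in one-line notation. We write $u\leq_Lv$ if every pair of positions inverted in $u$ is inverted in $v$. In that case $\pi_v\in\hn\pi_u$. For $v\in\sgrp_n$ put
$$\comp(v)=\comp(\{i\mid i\text{ precedes }i+1\text{ in }v\}).$$
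Then $\pi_i\pi_v$ equals $\pi_{s_iv}$ if $i\in\set(\comp(v))$, and equals $\pi_v$ otherwise.

\subsection{The modules of Tewari and van Willigenburg}
A descent $j$ is \emph{attacking} if $j+1$ lies in the same column as $j$, or in the next column and in a lower row. The module $\bS_{\ab}$ has basis $\SRCT(\ab)$ \cite[Theorems 5.2 and 9.8]{TvW}. The generator $\pi_j$ fixes $\tau$ if $j$ is not a descent, kills $\tau$ if $j$ is an attacking descent, and otherwise exchanges $j$ and $j+1$. The characteristic of $\bS_{\ab}$ is $\qs_{\ab}$.

Two tableaux of shape $\alpha$ are \emph{equivalent} if each column is filled in the same order in both. Each equivalence class $E$ is a graded lattice whose covering relations are the exchanges above \cite[Theorem 6.18]{TvW}.

\subsection{Knuth equivalence}\label{subsec:knuth}
We use standard facts about Schensted insertion, Knuth equivalence and Greene's theorem \cite[Chapter 7]{Stanley}. The \emph{reading word} $\rd(\tau)$ of a tableau of straight shape lists its columns from left to right, each in increasing order. Sorting columns is a bijection from composition tableaux to standard reverse Young tableaux \cite{HLMvW,Mason}. Hence every word $v$ of distinct integers is Knuth equivalent to $\rd(\tau(v))$ for a unique composition tableau $\tau(v)$ whose entries are the letters of $v$. For $v\in\sgrp_n$ we have $\comp(\tau(v))=\comp(v)$.

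Let $\lambda(v)$ be the partition that rearranges the shape of $\tau(v)$. It is conjugate to the shape of the usual insertion tableau $P(v)$.

\section{An enlarged $0$-Hecke action on composition tableaux}\label{sec:action}

Fix a skew shape $\ab$ of size $n$ and write $W=W(\ab)$. For a word $u$, let $s_iu$ be the result of exchanging its $i$-th and $(i+1)$-st letters. For $u\in W$ define
\begin{equation}\label{eq:rho}
\rho_iu=\begin{cases}u&\text{if }u_i<u_{i+1},\\ s_iu&\text{if }u_i>u_{i+1}\text{ and }s_iu\in W,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{the:action}
Letting $\pi_{n-i}$ act as $\rho_i$ makes the span of $\SRCT(\ab)$ into an $\hn$-module $\bG_{\ab}$ with the following properties.
\begin{enumerate}
\item It has a filtration whose associated graded module is $\bS_{\ab}$. In particular, its characteristic is $\qs_{\ab}$.
\item (Restriction rule) Its restriction to $H_m(0)\otimes H_{n-m}(0)$ has a filtration whose factors are the modules $\bG_{\alpha\cskew\gamma}\otimes\bG_{\gamma\cskew\beta}$. There is one factor for each $\gamma$ such that $\alpha\cskew\gamma$ and $\gamma\cskew\beta$ are skew shapes of sizes $m$ and $n-m$.
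\end{enumerate}
\end{theorem}

\begin{example}
We have $W((2,2))=\{1212,1122\}$, corresponding to the tableaux
$$\begin{matrix}2&1\\4&3\end{matrix}\qquad\text{and}\qquad\begin{matrix}3&2\\4&1\end{matrix}\ .$$
In $\bS_{(2,2)}$ the generator $\pi_2$ kills the first tableau, and the module splits. In $\bG_{(2,2)}$ it sends the first tableau to the second.
\end{example}

For straight shapes, $\bG_\alpha$ is a twisted subquotient of a $0$-Hecke Specht module. That these Specht modules have subquotients with the right characteristics was shown in \cite{LO}. The order below is the Bruhat order on rearrangements, which also organizes composition tableaux in \cite{BDMS}.

Put $N_{r,c}(\gamma)=\#\{j\leq r\mid\gamma_j\geq c\}$. If $\gamma$ and $\delta$ are rearrangements of one another, write $\gamma\leq\delta$ when $N_{r,c}(\gamma)\leq N_{r,c}(\delta)$ for all $r$ and $c$.

\begin{lemma}\label{lem:swap}
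\begin{enumerate}
\item If $\gamma\leq\delta$ and $\gamma\cdot c$ is defined, then so is $\delta\cdot c$, and $\gamma\cdot c\leq\delta\cdot c$.
\item If $|a-b|\geq2$, then $\gamma\cdot ab=\gamma\cdot ba$ whenever either side is defined, and each letter fills the same cell on both sides.
\item Let $b=a+1$, and suppose that in $\gamma\cdot ba$ the letters $b$ and $a$ land in rows $r$ and $r'$. If $r$ is above $r'$, then the conclusion of (2) holds. Otherwise $\gamma\cdot ab>\gamma\cdot ba$.
\item If $b=a+1$ and $\gamma\cdot bab$ is defined, then it equals $\gamma\cdot abb$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the letter $1$ lands in the same row of $\gamma$ and of $\delta$. A letter $c\geq2$ replaces $N_{r,c}$ by $\min(N_{r,c}+1,N_{r,c-1})$, and leaves $N_{r,d}$ unchanged for $d\neq c$. Part (2) holds because neither letter creates or destroys a row that the other could use.

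For (3), in $\gamma\cdot ab$ the letter $a$ still lands in row $r'$, and $b$ then lands in the higher of $r$ and $r'$. If $r'$ is the higher, then the two results differ by moving the larger of the parts $a,a+1$ upwards. For (4), consider the row in which $a$ lands together with the rows of length $a$. Both words lengthen the top two of these rows to $a+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:action}]
Let $X$ be spanned by all rearrangements of a word of $W$. Define $\rho_i$ on $X$ by \eqref{eq:rho}, omitting the condition $s_iu\in W$. These operators are idempotent, and distant ones commute. Both $\rho_i\rho_{i+1}\rho_i$ and $\rho_{i+1}\rho_i\rho_{i+1}$ sort three consecutive letters if they are distinct, and give $0$ otherwise. Thus $X$ is an $\hn$-module. By Lemma~\ref{lem:swap}, the words with $\beta\cdot u\geq\alpha$ span a submodule, as do the words with $\beta\cdot u>\alpha$. The quotient of the first by the second is $\bG_{\ab}$.

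For (1), add up the indices of the rows in which the first $k$ letters $c$ of $u$ land. Let $h(u)$ be the total of these sums, over all $c$ and all $k$ up to the number of letters $c$. Suppose that $u_i>u_{i+1}$. If the descent $n-i$ is not attacking, then by Lemma~\ref{lem:swap}(2) and (3) the word $s_iu$ lies in $W$, and its tableau is obtained by exchanging two entries. Hence $h(s_iu)=h(u)$.

Now suppose that the descent is attacking and $s_iu\in W$. For every $j\neq i$, the composition reached by $s_iu$ after $j$ letters is $\geq$ the one reached by $u$, and the inequality is strict for $j=i+1$. Every pair $(c,k)$ is attained at some time $j\neq i$, because $u_i\neq u_{i+1}$. Hence $h(s_iu)<h(u)$. The spans of the sets $\{u\mid h(u)\leq t\}$ therefore form the required filtration.

For (2), write $u=ps$ with $|s|=m$, and put $\gamma=\beta\cdot p$. Exchanges within $s$ preserve $\gamma$. Exchanges within $p$ preserve $\gamma$ or increase it. Filtering by a linear extension of $\leq$ gives the stated factors.
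\end{proof}

\section{The indecomposability of $\bG_{\ab}$}\label{sec:indec}

\begin{definition}\label{def:linked}
A nonempty skew shape $\ab$ is \emph{linked} if it satisfies the following two conditions.
\begin{enumerate}
\item The columns that it occupies form an interval.
\item Whenever one of its rows ends in column $a$ and a higher row begins in column $a+1$, there is a row $k$ with $1\leq\beta_k<a<\alpha_k$.
\end{enumerate}
\end{definition}

Every straight shape is linked, since all of its rows begin in the first column. Call $\ab$ \emph{connected} if (1) holds and any two adjacent occupied columns are met by a common row. This is the case whenever the skew Young diagram $\widetilde\alpha/\widetilde\beta$ is connected. A connected shape with no cell in the first column is linked.

\begin{theorem}\label{the:indec}
If $\ab$ is linked, then $\bG_{\ab}$ is indecomposable. In particular, $\bG_\alpha$ is indecomposable for every composition $\alpha$.
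\end{theorem}

When $\alpha$ and $\beta$ are partitions of the same length, $\bG_{\ab}$ is a twist of a $0$-Hecke skew Specht module. So the theorem contains the result of \cite{KLO} quoted in the introduction.

We will show that the matrix of every endomorphism has constant diagonal. We begin with a description of the words in $W=W(\ab)$, similar to that of the key poset in \cite{AvW}.

Call $\gamma$ \emph{admissible} if $\gamma_j\leq\alpha_j$ for all $j$, and
$$i<j\ \text{ and }\ \gamma_i\geq\max(\gamma_j,1)\quad\Longrightarrow\quad\alpha_i\geq\alpha_j.$$
Row $i$ is \emph{open} if $1\leq\gamma_i<\alpha_i$. The \emph{leading row} is the topmost of the longest open rows. The following observation is immediate.
\begin{quote}
$(*)$ Let $\gamma$ be admissible, and let a letter $c\leq\alpha_i$ land in row $i$. Then $\gamma\cdot c$ is admissible if and only if every row $j>i$ of length $c$ has $\alpha_j\leq\alpha_i$.
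\end{quote}

\begin{lemma}\label{lem:admissible}
We have $\gamma\cdot s=\alpha$ for some word $s$ if and only if $\gamma$ is admissible. If $\gamma$ is admissible with leading row $r$, then the letter $\gamma_r+1$ lands in row $r$ and gives an admissible composition.
\end{lemma}

\begin{proof}
A nonempty row cannot grow while a higher row has the same length. Hence it never overtakes a higher row, and admissibility is necessary.

Let $\gamma$ be admissible with leading row $r$. A higher row of length $\gamma_r$ would be open by admissibility, so there is none. Rows of length $\gamma_r+1$ are not open, so $(*)$ applies. If no row is open and $\gamma\neq\alpha$, then $(*)$ applies to the letter $1$. Repeating these steps leads to $\alpha$.
\end{proof}

\begin{lemma}\label{lem:unique}
Some word of $W$ shares its descent set with no other word of $W$.
\end{lemma}

\begin{proof}
A weakly decreasing word adds at most one cell to each row, and is determined by the set $T$ of rows that it lengthens. Starting from an admissible $\gamma$, a set $T$ arises in this way and gives an admissible composition exactly when the following hold.
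\begin{itemize}
\item Every $i\in T$ has $\gamma_i<\alpha_i$.
\item $T$ contains the top few rows of each positive length, and the bottom few empty rows.
\item If $i\in T$, $j>i$ and $\alpha_j>\alpha_i$, then $\gamma_j+[j\in T]>\gamma_i+1$.
\end{itemize}
These conditions are preserved by unions, so there is a unique largest $T$. Build $u\in W$ from $\beta$ by choosing the largest $T$ repeatedly. The pieces chosen are the maximal weakly decreasing factors of $u$. A word of $W$ with the same descent set has factors of the same lengths, and so agrees with $u$ factor by factor.
\end{proof}

Now fix an endomorphism $f$ of $\bG_{\ab}$. Let $f(v,u)$ be the coefficient of $v$ in $f(u)$, understood to be $0$ unless $u,v\in W$. The image of $\rho_i$ is spanned by the words with $v_i<v_{i+1}$, so
\begin{equation}\label{eq:zero}
f(v,u)=0\quad\text{if }u_i<u_{i+1}\text{ and }v_i\geq v_{i+1}.
\end{equation}
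If $u,v\in W$ and $v_i<v_{i+1}$, then comparing coefficients of $v$ in $\rho_if(u)=f(\rho_iu)$ gives
\begin{equation}\label{eq:basic}
f(v,u)+f(s_iv,u)=f(v,\rho_iu).
\end{equation}
We use this in two forms, both for $u,v\in W$. If $v_i>v_{i+1}$ and $s_iv\in W$, then
\begin{equation}\label{eq:up}
f(v,u)=f(s_iv,\rho_iu)-f(s_iv,u).
\end{equation}
If $u_i<u_{i+1}$, $v_i<v_{i+1}$ and $s_iu\in W$, then
\begin{equation}\label{eq:down}
f(v,u)=f(v,s_iu)+f(s_iv,s_iu).
\end{equation}

The next lemma develops K\"onig's idea \cite{Konig} of sliding an entry until it is attacked.

\begin{lemma}\label{lem:slide}
Let $u,v\in W$ with $u_m=x$ and $v_m=y$. Then $f(v,u)=0$ in each of the following situations.
\begin{enumerate}
\item[(L)] Both words have the factor $cq$ immediately before position $m$, where $c$ is a letter with $y\leq c<x$. If $x=y+1$, we also assume that $q=q_1q_2$, where the letters of $q_1$ are less than $y$ and those of $q_2$ are at least $x$, and that in $v$ every letter $x$ of $q_2$ lands in a higher row than $v_m$.
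\item[(R)] Both words have the factor $qc$ immediately after position $m$, where $c$ is a letter with $x<c\leq y$. If $y=x+1$, we also assume that $x$ does not occur in $q$, except possibly as its last letter.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of $q$.

For (L), let $i=m-1$ and $z=u_i=v_i$. If $y\leq z<x$, which includes the case of empty $q$, then \eqref{eq:zero} applies.

If $z<y$, then $x\geq z+2$, so $s_iu\in W$ and \eqref{eq:down} applies. In position $i$, the word $s_iu$ has $x$, while $v$ and $s_iv$ have $z$ and $y$. Both terms vanish by induction.

If $z\geq x$, then $s_iv\in W$ and no letter changes its cell. This follows from Lemma~\ref{lem:swap}(2), or from Lemma~\ref{lem:swap}(3) and our assumption when $z=y+1$. So \eqref{eq:up} applies. In position $i$, the word $s_iv$ has $y$, the word $u$ has $z$, and $\rho_iu$ has $x$ unless it is $0$. Again both terms vanish by induction.

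For (R), let $i=m$ and $z=u_{m+1}=v_{m+1}$. If $x<z\leq y$, which includes the case of empty $q$, then \eqref{eq:zero} applies.

If $z>y$, then $z\geq x+2$ and \eqref{eq:down} applies. In position $m+1$, the word $s_iu$ has $x$, while $v$ and $s_iv$ have $z$ and $y$. Both terms vanish by induction.

If $z\leq x$, then either $y\geq z+2$, or else $q$ is the single letter $x$ and $v$ has the factor $(x+1)\,x\,(x+1)$ starting in position $m$. By Lemma~\ref{lem:swap}(2) or (4) we have $s_iv\in W$, so \eqref{eq:up} applies. In position $m+1$, the word $s_iv$ has $y$, the word $u$ has $z$, and $\rho_iu$ has $x$ unless it is $0$. Both terms vanish by induction.
\end{proof}

\begin{proposition}\label{prop:diagonal}
If $\ab$ is linked, then $d(u)=f(u,u)$ is independent of $u\in W$.
\end{proposition}

\begin{proof}
Suppose that $u=pbas$ and $v=pabs$ both lie in $W$, where $a<b$ are letters. By \eqref{eq:basic} we have $d(v)-d(u)=f(v,u)$. If $b\geq a+2$, then the letter $a+1$ occurs in $p$ or in $s$, since the occupied columns form an interval. So $f(v,u)=0$ by Lemma~\ref{lem:slide}. Hence
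\begin{equation}\label{eq:far}
\text{exchanging neighbouring letters that differ by at least $2$ preserves $d$.}
\end{equation}

We show, by downward induction on the length of $p$, that $d$ is constant on the words of $W$ that begin with $p$. Put $\gamma=\beta\cdot p$. We may assume that at least two letters can follow $p$, so that $\gamma$ has a leading row $r$. By Lemma~\ref{lem:admissible}, the largest letter that can follow $p$ is $b=\gamma_r+1$. Let $a<b$ be another, landing in row $r'$. By $(*)$, the composition $\gamma\cdot ba$ is admissible.

By induction it suffices to find one word $s$ such that $u=pbas$ and $v=pabs$ lie in $W$ and $d(u)=d(v)$. If $b\geq a+2$, then any $s$ with $u\in W$ will do, by \eqref{eq:far}. So let $b=a+1$.

\smallskip\noindent\emph{Case I: $r'$ is above $r$.}
Put $M=\alpha_r$. Since $\gamma\cdot a$ is admissible, $\alpha_{r'}\geq M$. Starting from $\gamma\cdot ba$ and always lengthening the leading row, we first bring row $r$ and then row $r'$ to length $M$. So we may choose $s$, with $u\in W$, to begin with
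$$(a+2)\cdots M\ \,(a+1)\cdots M.$$
In $\gamma$, no row above $r$ has length in $[a,M-1]$, since such a row would be open by admissibility. Hence, starting from $\gamma\cdot ab$, the same letters bring first row $r'$ and then row $r$ to length $M$. Thus $v\in W$. Now Lemma~\ref{lem:slide}(R) applies with $c=a+1$ and $q=(a+2)\cdots M$.

\smallskip\noindent\emph{Case II: $r'$ is below $r$, and $a$ occurs in $p$.}
Here $\gamma\cdot ab=\gamma\cdot ba$, so any $s$ with $u\in W$ has $v\in W$. Let $q$ be the part of $p$ after its last letter $a$. By \eqref{eq:far} we may assume that $q=q_1q_2$, where the letters of $q_1$ are less than $a$ and those of $q_2$ are greater than $a$. No row of length $a$ is created while $q_2$ is read. Hence the letters $a+1$ of $q_2$ land above row $r$, and so above row $r'$. Now Lemma~\ref{lem:slide}(L) applies with $c=a$.

\smallskip\noindent\emph{Case III: $r'$ is below $r$, and $a$ does not occur in $p$.}
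Again $\gamma\cdot ab=\gamma\cdot ba$. Now $\beta_r=a$, so row $r$ of $\ab$ begins in column $a+1$. Also $1\leq\beta_{r'}<a\leq\alpha_{r'}$. Hence some row $k$ has $1\leq\beta_k<a<\alpha_k$: either $k=r'$ will do, or Definition~\ref{def:linked}(2) supplies $k$. Row $k$ has length at most $a$ in $\gamma\cdot ba$.

Starting from $\gamma\cdot ba$, complete the leading row $r$ with the letters $(a+2)\cdots\alpha_r$. Now no open row is longer than $a$. Among the open rows $i$ with $\alpha_i>a$, of which row $k$ is one, take the topmost of the longest. Call it $i$, and let $e$ be its length.

We claim that the letters $(e+1)\cdots(a+1)$ all land in row $i$ and preserve admissibility. Suppose that row $i$ has reached length $e'\in[e,a]$. A higher row $j$ of length $e'$ would have $\alpha_j\geq\alpha_i>a$, contrary to the choice of $i$. A row $j$ of length $e'+1$ either is not open or has $\alpha_j\leq a$, and in both cases $\alpha_j\leq\alpha_i$. So $(*)$ proves the claim.

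We may therefore choose $s$ to begin with $(a+2)\cdots\alpha_r\ (e+1)\cdots(a+1)$. Now Lemma~\ref{lem:slide}(R) applies with $c=a+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:indec}]
Let $f$ be an idempotent endomorphism, and let $\theta$ be the common value of its diagonal entries. By \eqref{eq:zero}, the matrix of $f$ is block triangular, with blocks indexed by descent sets. By Lemma~\ref{lem:unique}, one diagonal block has size one, so $\theta^2=\theta$. The rank of $f$ equals its trace $\theta|W|$. Hence $f$ is zero or the identity.
\end{proof}

Neither condition of Definition~\ref{def:linked} can be omitted. The shapes $(4,2)\cskew(3,1)$ and $(3,2)\cskew(2,1)$ each violate just one of them. Both have characteristic $F_{(2)}+F_{(1,1)}$, and $H_2(0)$ is semisimple. It is more surprising that ``linked'' cannot be replaced by ``connected''.

\begin{example}\label{ex:split}
The shape $(3,1,2,3,2)\cskew(2,1)$ is connected, since its top row meets every column. By Lemma~\ref{lem:admissible}, its words are
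$$3212,\quad 2312,\quad 3122,\quad 2132,\quad 1322,$$
each followed by $1123$. The operators $\rho_4,\ldots,\rho_7$ act as scalars. The only exchanges are $3212\mapsto2312$ and $3122\mapsto1322$ under $\rho_1$, and $3212\mapsto3122$ and $2312\mapsto2132$ under $\rho_2$. Hence
$$3212,\,2312\mapsto2312,\qquad 3122,\,2132\mapsto2132,\qquad 1322\mapsto0$$
is an idempotent endomorphism of rank two, and the module is decomposable.
\end{example}

\section{Standard modules and a universal property}\label{sec:standard}

For $\alpha\vDash n$ put $e_j=\alpha_1+\cdots+\alpha_j$. For integers $c\geq0$ and $0\leq t\leq n$ define
$$\Gamma_{c,t}(\alpha)=\sum_j\big(\alpha_j-c-[e_j>t]\big)_+.$$

\begin{definition}
For $\delta,\alpha\vDash n$, write $\delta\trianglelefteq\alpha$ if $\Gamma_{c,t}(\delta)\leq\Gamma_{c,t}(\alpha)$ for all $c$ and $t$. Let $\cC_\alpha$ be the category of $\hn$-modules all of whose composition factors $\bF_\delta$ satisfy $\delta\trianglelefteq\alpha$.
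\end{definition}

This is a partial order, since the numbers $\Gamma_{0,t}(\alpha)=n-\#\{j\mid e_j>t\}$ determine $\alpha$. The inequalities with $t=n$ say that $\widetilde\alpha$ dominates $\widetilde\delta$. Splitting a part in two never increases $\Gamma_{c,t}$, so
\begin{equation}\label{eq:refine}
\set(\eta)\subseteq\set(\delta)\quad\Longrightarrow\quad\delta\trianglelefteq\eta.
\end{equation}

\begin{theorem}\label{the:standard}
Let $\alpha\vDash n$. The projective cover $\Delta_\alpha$ of $\bF_\alpha$ in $\cC_\alpha$ has characteristic $\qs_\alpha$. Moreover, the following hold.
\begin{enumerate}
\item Every module in $\cC_\alpha$ with top $\bF_\alpha$ is a quotient of $\Delta_\alpha$.
\item Up to isomorphism, $\Delta_\alpha$ is the only $\hn$-module with characteristic $\qs_\alpha$ and top $\bF_\alpha$.
\item $\End(\Delta_\alpha)=\mathbb C$, and $\Ext^1_{\hn}(\Delta_\alpha,N)=0$ for all $N\in\cC_\alpha$. In particular, $\Ext^1_{\hn}(\Delta_\alpha,\Delta_\delta)=0$ whenever $\delta\trianglelefteq\alpha$.
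\end{enumerate}
\end{theorem}

Thus $\Delta_\alpha$ is the largest quotient in $\cC_\alpha$ of the indecomposable projective $\hn$-module with top $\bF_\alpha$. The module constructed for $\qs_\alpha$ in \cite{LO} has top $\bF_\alpha$, so by (2) it is isomorphic to $\Delta_\alpha$. Our proof does not use that construction.

\subsection{Decreasing subsequences}
Let $v$ be a word with distinct letters. A \emph{chain} is a nonempty decreasing subsequence, and its \emph{head} is its first letter. For an integer $c\geq0$ and $0\leq\epsilon\leq1$ put
$$g^\epsilon_{c,t}(v)=\max_{\mathcal F}\sum_{C\in\mathcal F}\big(|C|-c-\epsilon\,[\mathrm{head}(C)>t]\big),$$
where $\mathcal F$ ranges over families of disjoint chains. When $\epsilon=0$ we write $g_c(v)$.

The next result is a weighted form of Greene's theorem. A closely related Greene theorem for composition shapes appears in \cite{LO}, and both are connected with the keys of Lascoux and Sch\"utzenberger \cite{LS}.

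\begin{proposition}\label{prop:greene}
If $\tau(v)$ has shape $(\gamma_1,\ldots,\gamma_k)$ and first column $f_1<\cdots<f_k$, then
$$g^\epsilon_{c,t}(v)=\sum_{j=1}^k\big(\gamma_j-c-\epsilon\,[f_j>t]\big)_+.$$
\end{proposition}

\begin{proof}
We first check invariance under the Knuth moves $zxy\leftrightarrow xzy$ and $yzx\leftrightarrow yxz$, where $x<y<z$. The only chains that can be destroyed have the form $AzxB$. If $y$ is unused, replace this chain by $AzyB$ for the first move, and by $AyxB$ for the second. If $y$ lies in a chain $A'yB'$, replace the two chains by $AzyB'$ and $A'xB$ for the first move, and by $AzB'$ and $A'yxB$ for the second. The number of chains and their total size are unchanged, and no head increases. So we may assume that $v=\rd(\tau)$.

The rows of $\tau$ are chains, which proves the inequality $\geq$. For the converse, note that a chain has at most one letter in each column. Call it \emph{full} if it meets each of the columns $1,\ldots,c+1$. The letters in later columns contribute at most $\sum_j(\gamma_j-c-1)_+$ in total. Apart from these letters, a full chain contributes $(1-\epsilon)+\epsilon\,[\mathrm{head}\leq t]$, and any other chain contributes at most $0$. There are at most $N_{k,c+1}(\gamma)$ full chains. So it suffices to show that at most $N_{r,c+1}(\gamma)$ of them have head at most $t$, where $r=\#\{j\mid f_j\leq t\}$.

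Build $\tau$ by adding its entries in decreasing order. At any moment, let $a_d$ be the number of rows among the top $r$ that have reached column $d$. Let $b_d$ be the number of full chains with head at most $t$ that have reached column $d$. We claim that $b_d\leq a_d$ throughout, for all $d\leq c+1$. This is clear for $d=1$. Suppose that $b_d=a_d$, and that a letter of one of these chains is about to be placed in column $d\geq2$. Then $a_d=b_d<b_{d-1}\leq a_{d-1}$, so one of the top $r$ rows has length $d-1$. The letter therefore lands in one of the top $r$ rows, and $a_d$ increases as well.
\end{proof}

Let $z$ be the largest letter of $v$, so that $z=f_k$, and let $v^-$ be $v$ with $z$ deleted. Then $g_c(v^-)=g^1_{c,z-1}(v)$. Hence
\begin{equation}\label{eq:minus}
\text{$\lambda(v^-)$ is obtained from $\lambda(v)$ by lowering a part $\gamma_k$ by one.}
\end{equation}
Equivalently, $z$ lies in row $\gamma_k$ of $P(v)$.

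\begin{lemma}\label{lem:peel}
Let $v=v'R$, where $R$ is decreasing of length $m\geq1$. Suppose that $\lambda(v)$ is $\lambda(v')$ with a part $m$ inserted, and that $\tau(v)$ has shape $(\gamma_1,\ldots,\gamma_k)$ with $\gamma_k=m$. Then the largest letter $z$ of $v$ lies in $R$, and $\tau(v')$ has shape $(\gamma_1,\ldots,\gamma_{k-1})$.
\end{lemma}

\begin{proof}
Suppose that $z$ lies in $v'$. Using the chain $zR$, we get
$$g_m(v')=g_m(v)\geq g_m((v')^-)+1.$$
So $z$ lies below row $m$ in $P(v')$. Row insertion only moves entries down, so the same holds in $P(v)$. This contradicts $\gamma_k=m$. Hence $z$ is the first letter of $R$.

Fix an integer $t<z$, and put $D(c)=g^1_{c,t}(v)-g^1_{c,t}(v')$. We claim that
$$D(c)=(m-1-c)_+.$$
First let $c<m$. By Proposition~\ref{prop:greene}, $g^{1/2}_{c,t}(v)$ is the average of $g_c(v)$ and $g^1_{c,t}(v)$. So a family that is optimal for the first is optimal for the other two. By \eqref{eq:minus} we have $g_c(v^-)<g_c(v)$, so this family uses $z$. The chain through $z$ lies in $R$. Move all the letters of $R$ into that chain. Every other chain keeps its head or disappears, so nothing is lost. Hence $D(c)\leq m-1-c$. The opposite inequality follows by adjoining the chain $R$ to a family in $v'$.

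Next, let $Z$ be an increasing word of $|v|$ real numbers strictly between $t$ and $t+1$. A chain can be prolonged by a letter of $Z$ exactly when its head is at most $t$. So $g^1_{c,t}(v)=g_{c+1}(Zv)$, and likewise for $v'$. Since $\lambda(Zv')\subseteq\lambda(Zv)$, Greene's theorem shows that $D(c)$ counts the cells of $\lambda(Zv)/\lambda(Zv')$ beyond column $c+1$. Thus $D$ is nonnegative and weakly decreasing. As $D(m-1)=0$, the claim follows.

Finally, Proposition~\ref{prop:greene} shows that $g^1_{c,t}-g^1_{c,t-1}$ equals $1$ if $t$ begins a row of length greater than $c$, and equals $0$ otherwise. By the claim, this difference is the same for $v$ and $v'$ whenever $t<z$. So the rows of $\tau(v')$ have the same first entries and lengths as the first $k-1$ rows of $\tau(v)$.
\end{proof}

\subsection{Extremal permutations}
Consider a word $v=R_1\cdots R_\ell$ with distinct letters that is divided into decreasing blocks. We always have $g_c(v)\geq\sum_j(|R_j|-c)_+$. Call $v$ \emph{tight} if equality holds for all $c$, that is, if the nonzero block lengths rearrange $\lambda(v)$.

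\begin{definition}
The empty word is \emph{extremal}. A word $v=R_1\cdots R_\ell$ with nonempty decreasing blocks is \emph{extremal} if
\begin{enumerate}
\item[(E1)] $v'=R_1\cdots R_{\ell-1}$ is extremal,
\item[(E2)] the largest letter of $v$ lies in $R_\ell$, and
\item[(E3)] $v$ and $v^-$ are tight.
\end{enumerate}
Let $\cP_\alpha$ be the set of permutations that consist of decreasing blocks of lengths $\alpha_1,\ldots,\alpha_\ell$. Let $K_\alpha\subseteq\cP_\alpha$ be the set of extremal ones.
\end{definition}

\begin{lemma}\label{lem:bijection}
The map $v\mapsto\tau(v)$ is a bijection from $K_\alpha$ to $\SRCT(\alpha)$. Moreover, $\comp(v)\trianglelefteq\alpha$ for all $v\in K_\alpha$.
\end{lemma}

\begin{proof}
We show by induction on $\ell$ that a word $v$ with block lengths $\alpha$ is extremal if and only if $\tau(v)$ has shape $\alpha$. Put $m=\alpha_\ell$.

If $v$ is extremal, then $v'$, $v$ and $v^-$ are tight. By (E2) and \eqref{eq:minus}, the last row of $\tau(v)$ has length $m$. Lemma~\ref{lem:peel} and induction now show that $\tau(v)$ has shape $\alpha$.

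Conversely, suppose that $\tau(v)$ has shape $\alpha$. Then $v$ is tight. So is $v'$, because $g_c(v')+(m-c)_+\leq g_c(v)$. Lemma~\ref{lem:peel} and induction give (E1) and (E2), and then \eqref{eq:minus} shows that $v^-$ is tight.

By the Robinson--Schensted correspondence, a Knuth class with $\lambda(v)=\widetilde\alpha$ contains as many elements of $\cP_\alpha$ as there are semistandard tableaux of shape $\widetilde\alpha$ and content $\alpha$. That number is one, which proves the first statement.

For the second, let $\delta=\comp(v)$. Each part $\delta_j$ gives a chain of consecutive integers in $v$, with head $\delta_1+\cdots+\delta_j$. Also, $f_j$ is the largest entry in the top $j$ rows of $\tau(v)$, so $f_j\geq e_j$. Proposition~\ref{prop:greene} gives $\Gamma_{c,t}(\delta)\leq g^1_{c,t}(v)\leq\Gamma_{c,t}(\alpha)$.
\end{proof}

\begin{lemma}\label{lem:straighten}
For $v\in\sgrp_n$ and $c\geq0$ there is $u\leq_Lv$ with $\Gamma_{c,n}(\comp(u))\geq g_c(v)$.
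\end{lemma}

\begin{proof}
Let $Y$ be the union of an optimal family of $k$ chains. Write $x\ll y$ if $x<y$ and $x$ precedes $y$ in $v$. Let $h(y)$ be the greatest length of an increasing subsequence of $Y$ whose letters are all $\ll y$. Give $y$ the \emph{level} $2h(y)+[y\in Y]$. If $x\ll y$, then the level of $x$ is at most that of $y$, and it is strictly smaller when $x\in Y$.

Renumber the letters in order of level, breaking ties by their original values, and call the result $u$. No new inversion is created, so $u\leq_Lv$. The letters of a fixed odd level form a chain and receive consecutive values. They therefore lie in a single part of $\comp(u)$. At most $k$ odd levels occur, since an increasing subsequence of $Y$ has length at most $k$. Hence $\Gamma_{c,n}(\comp(u))\geq|Y|-kc=g_c(v)$.
\end{proof}

\begin{lemma}\label{lem:bad}
If $v\in\cP_\alpha\setminus K_\alpha$, then there is a permutation $u\leq_Lv$ with $\comp(u)\not\trianglelefteq\alpha$.
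\end{lemma}

\begin{proof}
We use induction on $\ell$, and put $m=\alpha_\ell$. If (E1) fails, apply the induction hypothesis to the standardization of $v'$, and append $n(n-1)\cdots(n-m+1)$ to the result. This appends a part $m$ to both compositions, so the violated inequality is still violated.

If (E2) fails, write $n,n-1,\ldots,n-m$ in the position of $n$ and the positions of $R_\ell$, from left to right, and standardize the remaining letters. The result $u$ satisfies $u\leq_Lv$, and the last part of $\comp(u)$ exceeds $m$. For $t=n-m-1$ we get $\Gamma_{0,t}(\comp(u))=n-1$, whereas $\Gamma_{0,t}(\alpha)=n-2$.

If $v$ is not tight, then $g_c(v)>\Gamma_{c,n}(\alpha)$ for some $c$, and Lemma~\ref{lem:straighten} applies.

Finally, suppose that (E2) holds and $v^-$ is not tight. Then $g_c(v^-)>\Gamma_{c,n-1}(\alpha)$ for some $c$. Apply Lemma~\ref{lem:straighten} to $v^-$ to obtain $u^-$, and insert $n$ in the position that it has in $v$. The result $u$ satisfies $u\leq_Lv$, and
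$$\Gamma_{c,n-1}(\comp(u))=\Gamma_{c,n-1}(\comp(u^-))\geq g_c(v^-).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:standard}]
For $\delta\vDash n$, let $\varepsilon_\delta$ be the idempotent $\pi_w$, where $w$ is the longest element of the Young subgroup of $\delta$. For any module $N$, the space $\varepsilon_\delta N$ consists of the vectors fixed by all $\pi_i$ with $i\notin\set(\delta)$. Its dimension is the number of composition factors $\bF_\eta$ with $\set(\eta)\subseteq\set(\delta)$. By \eqref{eq:refine}, every $N\in\cC_\alpha$ therefore satisfies
\begin{equation}\label{eq:weights}
\varepsilon_\delta N=0\ \text{ if }\delta\not\trianglelefteq\alpha,\qquad\dim\varepsilon_\alpha N=[N:\bF_\alpha].
\end{equation}

The left ideal $\hn\varepsilon_\alpha$ has basis $\{\pi_v\mid v\in\cP_\alpha\}$. Suppose that $u\leq_Lv$ in $\cP_\alpha$ and that $v$ is extremal. Then $u$ is extremal too. Indeed, (E2) says that certain pairs of positions are not inverted, and every set of positions that carries a chain in $u$ carries a chain in $v$. Hence the $\pi_v$ with $v\in\cP_\alpha\setminus K_\alpha$ span a submodule $J$. Define
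$$\Delta_\alpha=\hn\varepsilon_\alpha/J.$$
Filtering by length shows that its characteristic is $\sum_{v\in K_\alpha}F_{\comp(v)}$. By Lemma~\ref{lem:bijection}, this equals $\qs_\alpha$, and $\Delta_\alpha\in\cC_\alpha$.

Let $N\in\cC_\alpha$ and $v\in\cP_\alpha\setminus K_\alpha$, and choose $u$ as in Lemma~\ref{lem:bad}. Then $\pi_uN\subseteq\varepsilon_{\comp(u)}N=0$ by \eqref{eq:weights}, and so $\pi_vN=0$. Thus every homomorphism $\hn\varepsilon_\alpha\to N$ kills $J$. It follows that
$$\Hom(\Delta_\alpha,N)\cong\varepsilon_\alpha N,$$
naturally in $N\in\cC_\alpha$. This functor is exact, so $\Delta_\alpha$ is projective in $\cC_\alpha$. By \eqref{eq:weights}, its top is $\bF_\alpha$, and $\dim\End(\Delta_\alpha)=[\Delta_\alpha:\bF_\alpha]=1$.

Projectivity gives (1), and (2) follows by comparing dimensions. Since $\cC_\alpha$ is closed under extensions, projectivity also gives the rest of (3).
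\end{proof}

The next example shows that no single family of modules can have both the tops of the $\Delta_\alpha$ and the restriction rule of the $\bG_\alpha$.

\begin{example}\label{ex:norestriction}
The module $\bG_{(3,3)}$ is generated by the word $123123$, which is fixed by $\varepsilon_{(3,3)}$. So it is isomorphic to $\Delta_{(3,3)}$. Its restriction to $H_1(0)\otimes H_5(0)$ has basis and exchanges
$$12312\longrightarrow12132\longrightarrow\{11232,\ 12123\}\longrightarrow11223.$$
The first two words have shape $(2,3)$, the other three have shape $(3,2)$, and the five descent sets are distinct. A submodule with a composition factor $\bF_{(2,3)}$ contains $12312$, and so is everything. The only submodule with characteristic $\qs_{(3,2)}$ is $\bG_{(3,2)}$, whose top is not simple. Hence the restriction has no filtration by modules $\Delta_\delta$.
\end{example}

\section{Equivalence classes need not be rank-unimodal}\label{sec:unimodal}

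Tewari and van Willigenburg conjectured that every equivalence class of $\SRCT(\alpha)$ is rank-unimodal \cite[Conjecture 10.1]{TvW}. Stanton \cite{Stanton} discovered that intervals $[\varnothing,\lambda]$ in Young's lattice need not be. We show that such intervals occur as equivalence classes.

\begin{theorem}\label{the:unimodal}
Let $\lambda$ be a nonempty partition with distinct parts. Then the composition $(3^{\lambda_1},2)$ has an equivalence class that is dual to $[\varnothing,\lambda]$. In particular, $(3^{12},2)$ has a class that is not rank-unimodal. If all parts of $\alpha$ are at most $2$, then every class has one element.
\end{theorem}

\begin{proof}
Let $\lambda=(\lambda_1,\ldots,\lambda_k)$, $m=\lambda_1$ and $Y=\{\lambda_1+1,\ldots,\lambda_k+1\}$. Let $E$ consist of the tableaux of shape $(3^m,2)$ whose columns are filled in the following orders. Column $2$ is filled first in the rows outside $Y$, from bottom to top, and then in the rows of $Y$, from top to bottom. Column $3$ is filled from top to bottom.

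For $r\notin Y$, the letter $2$ of row $r$ must precede the letter $1$ of row $r-1$, if that row exists. Otherwise row $r-1$ would have length $1$, and the letter $2$ could not land in row $r$. Also $1\notin Y$. So every word of $E$ begins with the word $p$ obtained by writing, for $r=m+1,m,\ldots,1$, the letter $1$ if $r\in Y$ and the letters $12$ otherwise.

After $p$ comes a shuffle of $k$ letters $2$ and $m$ letters $3$. The $i$-th letter $2$ from the right lands in row $\lambda_i+1$. Let $\mu_i$ be the number of letters $3$ that precede it. Column $3$ is filled from top to bottom exactly when $\mu_i\leq\lambda_i$ for all $i$. Hence $E$ is in bijection with the partitions $\mu\subseteq\lambda$. Its covering relations replace a factor $32$ by $23$, which removes one cell from $\mu$. This proves the first statement.

Now take $\lambda=(12,10,8,6)$, and let $a_j$ be the number of $\mu\subseteq\lambda$ of size $j$. We verify directly that this sequence is not unimodal. Summing over $\mu_1$ gives
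$$(1-q)\sum_ja_jq^j=\sum_{\nu\subseteq(10,8,6)}\big(q^{2\nu_1+\nu_2+\nu_3}-q^{|\nu|+13}\big).$$
There are $14$ partitions $\nu\subseteq(10,8,6)$ of size $10$, and $15$ of size $11$. Counting the first terms according to $\nu_1=10,9,8,7,6$, we find
\begin{align*}
a_{23}-a_{22}&=(2+3+4+3+1)-14=-1,\\
a_{24}-a_{23}&=(3+4+5+3+1)-15=1.
\end{align*}

Finally, suppose that there are at most two columns. A factor $21$ is an attacking descent, because the letter $1$ lands above all nonempty rows. So there are no covering relations, and every class has one element.
\end{proof}

\section{Further avenues}\label{sec:further}

Several questions remain. Theorem~\ref{the:indec} gives a sufficient condition for $\bG_{\ab}$ to be indecomposable, and we do not know a necessary and sufficient one. Example~\ref{ex:split} shows that it must take account of the first column. That example also leaves open whether every connected skew shape has some indecomposable module with characteristic $\qs_{\ab}$.

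For straight shapes, we have shown that $\End(\bG_\alpha)$ is local, but not that it consists of scalars. Regarding Theorem~\ref{the:standard}, it would be interesting to determine $\Ext^1(\Delta_\alpha,\Delta_\delta)$ for the remaining pairs. Lastly, the class in Theorem~\ref{the:unimodal} is not the class of the canonical tableau, and for canonical classes we have not settled rank-unimodality.

\end{document}
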